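\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\B{\mathcal{B}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\U{\mathcal{U}}
\def\one{\mathbf{1}}
\def\p{\mathbf{p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}

\begin{document}

\title[The threshold for unique decompositions]{The threshold for unique decompositions of separable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m,n>1$, let $S_k$ consist of the states on $\B(\C^m\otimes\C^n)$ that are mixtures of at most $k$ pure product states, and put $k_*=mn-(m+n-2)/2$. If $k<k_*$, we prove that the states in a dense open subset of $S_k$ have a unique decomposition into pure product states. If $k>k_*$, we prove that the states in some nonempty open subset of $S_k$ have infinitely many decompositions. If $k=k_*$ and $mn>4$, a generic state generates a face of the separable states that is a polytope, and this is a simplex when $\min(m,n)=2$ or $m=n=3$. Thus the range of validity of the uniqueness theorem of Alfsen and Shultz is found exactly when $m+n$ is odd, for qubit--qudit systems, and for two qutrits. In all other dimensions it is found up to one value of $k$.
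\end{abstract}

\maketitle

\section{Introduction}

The set $S$ of separable states on $\B(\C^m\otimes\C^n)$ is the convex hull of the pure product states. By a \emph{decomposition} of $\omega\in S$ we mean an expression of $\omega$ as a convex combination of distinct pure product states, the order of the terms being ignored. The least possible number of terms is the \emph{length} of $\omega$, and $S_k$ is the set of states of length at most $k$. We ask for which $k$ a generic member of $S_k$ has only one decomposition, when competing decompositions may have any number of terms.

Alfsen and Shultz \cite{AS} proved that if $m,n>1$ and $k\le\max(m,n)$, then uniqueness holds on a dense open subset of $S_k$. Their criterion for uniqueness had also been found by Kirkpatrick \cite{Kirk}. Results of Chen and Djokovi\'c \cite{CD} and of Cohen \cite{Cohen} extend the range to $k\le m+n-2$. Ha and Kye \cite{HK} reached $k=5$ for $m=n=3$, and $k=n+1$ for $m=2$, $n\ge3$. The classical trisecant lemma (see \cite{CC}), applied to the variety of product vectors, gives $k\le(m-1)(n-1)$. In the other direction, the conclusion fails for $k\ge mn$, because the tracial state has length $mn$ and is interior to $S$.

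We show that the transition takes place at
$$k_*=mn-\frac{m+n-2}{2}.$$
For $k<k_*$, uniqueness holds on a dense open subset of $S_k$ (Theorem \ref{below}). For $k>k_*$, there is a nonempty open subset of $S_k$ in which every state has infinitely many decompositions (Theorem \ref{above}). For example, when $m=n$ the range $k\le(n-1)^2$ is extended to $k\le n^2-n$, and the conclusion is false for $k\ge n^2-n+2$.

If $m+n$ is odd, these two theorems cover every $k$. If $m+n$ is even, the value $k=k_*$ is treated in Theorem \ref{at}. There generic uniqueness fails for two qubits, and holds for all other qubit--qudit systems and for two qutrits. In the remaining dimensions we prove that a generic state in $S_{k_*}$ generates a polytope and has a unique shortest decomposition. We have not been able to decide whether longer decompositions occur on an open set. Corollary \ref{summary} collects the results.

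The uniqueness proof starts from the range criterion of P.~Horodecki \cite{PH}, applied to a state and to its partial transpose. Ha and Kye \cite{HK, HK2} used the two ranges together to construct simplicial faces in low dimensions. The number $k_*$ comes from comparing equations with unknowns in this criterion. That count appears in Horodecki, Lewenstein, Vidal and Cirac \cite{HLVC}, and the equations were studied further by Kiem, Kye and Lee \cite{KKL} and by Na \cite{Na}. The count alone proves neither theorem. Below $k_*$, the two ranges of a state in $S_k$ are not a generic pair of subspaces; we deal with this by a uniform position argument, using a theorem of Esterov \cite{Est}. Above $k_*$, infinitely many product vectors may pass the range test, but one must show that they occur in decompositions. We do this by induction on the dimensions.

\section{Background: product vectors and bilinear equations}

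We first express the range criterion by algebraic equations, and then determine which polynomials of low degree vanish on their solutions. Standard facts about sheaf cohomology can be found in \cite{Hart}.

\begin{notation}
Throughout, $m\ge2$, $N=mn$, and $d=m+n-2$. Let $X=\PP^{m-1}\times\PP^{n-1}$. A point $p=([x],[y])$ of $X$ determines a pure product state $\omega_p$. We identify a Hermitian operator $W$ with the \emph{Hermitian form} $W(x,y)=(W(x\otimes y),x\otimes y)$. Its sign at $p$ is that of $\omega_p(W)$.

Let $P=X\times X$, with homogeneous coordinates $(x,y,x',y')$. We regard $X$ as the set of real points of $P$, namely those with $x'=\bar x$ and $y'=\bar y$. For $e=(e_x,e_y,e_{x'},e_{y'})$, let $\OO(e)$ be the line bundle of multidegree $e$ on $P$, and $R_e$ the space of polynomials of that multidegree. Put $\one=(1,1,1,1)$. The Hermitian forms are the members of $R_\one$ that are real on $X$.
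\end{notation}

We will often use the fact that a nonempty open set of real points of a smooth irreducible variety is Zariski dense.

\begin{definition}
View $x,y,x',y'$ as the vertices of a square with edges $xy$, $x'y$, $x'y'$, $xy'$. A \emph{system} $L$ of type $(c_1,c_2)$ consists of $c_1$ bilinear forms on each of the edges $xy$, $x'y'$, and $c_2$ bilinear forms on each of $x'y$, $xy'$. Let $I_L$ be the ideal they generate, $Y_L\subset P$ their zero scheme, and $Z_L=Y_L\cap X$. A zero is \emph{regular} if the differentials of the forms are independent there, and $L$ is \emph{regular} if all points of $Y_L$ are. The system is \emph{real} if the forms on $x'y'$ and $xy'$ are the conjugates of those on $xy$ and $x'y$.
\end{definition}

A real system thus amounts to equations $\ell_a(x,y)=0$, $\tilde\ell_b(\bar x,y)=0$ on $X$. A point of $Z_L$ is regular iff these equations define a real submersion there. Such a zero persists under small real perturbations of $L$. By Bertini's theorem the regular systems form a nonempty Zariski open set, so they are dense among the real systems.

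\begin{lemma}\label{range}
Let $p_1,\dots,p_k\in Z_L$. If $\omega_p\in\face_S(\omega_{p_1},\dots,\omega_{p_k})$, then $p\in Z_L$. In particular, $x\otimes y$ is in the span of the vectors $x_i\otimes y_i$, and $\bar x\otimes y$ is in the span of the vectors $\bar x_i\otimes y_i$.
\end{lemma}

\begin{proof}
On $X$, the sum of the squared moduli of the forms of $L$ is a nonnegative Hermitian form with zero set $Z_L$. For the last statement, let $L$ span all bilinear forms that vanish at the $p_i$.
\end{proof}

Let $\E$ consist of $\one$ and those $e\in\{0,1\}^4$ with $e_ye_{y'}=0$.

\begin{lemma}\label{koszul}
Let $n\ge3$, and let $L$ be regular of type $(c_1,c_2)$, where $c_1=c_2$ or $c_1,c_2\ge2$. Put $Y=Y_L$, and assume $\delta=d-c_1-c_2\ge0$.
\begin{enumerate}
\item[(i)] If $e\in\E$, every member of $R_e$ vanishing on $Y$ is in $I_L$. If $c_1=c_2=c$, then $I_L\cap R_\one$ has codimension $h=N^2-4cN+2c^2$ in $R_\one$.
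\item[(ii)] If $\delta\ge1$ and $e\in\E$, then $R_e\to H^0(Y,\OO(e))$ is surjective. In particular $Y$ is irreducible.
\item[(iii)] If $\delta\ge1$, then $H^1(Y,\OO(a,0,b,0))=0$ for $a,b\in\{-1,0,1\}$.
\end{enumerate}
The same statements hold for all $n\ge1$ if $c_1=c_2=0$.
\end{lemma}

\begin{proof}
The last sentence follows from the K\"unneth formula. In general, the Koszul resolution $K_\bullet$ of $\OO_Y$ gives a spectral sequence
$$H^i(P,K_j(e))\Longrightarrow H^{i-j}(Y,\OO(e)).$$
The summands of $K_j(e)$ are line bundles indexed by sets of $j$ forms of $L$. Fix such a set, and for a vertex $v$ let $j_v$ be the number of its forms that involve $v$. Call $v$ \emph{light} if $j_v\le e_v$, and \emph{heavy} if $j_v\ge e_v+n_v$, where $n_x=n_{x'}=m$ and $n_y=n_{y'}=n$. By the K\"unneth formula, the summand has no cohomology unless each vertex is light or heavy. In that case its cohomology lies in degree $i=\sum_{v\text{ heavy}}(n_v-1)$.

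Let $e$ be one of the multidegrees in the lemma, and suppose $i>0$. Then two opposite vertices cannot both be light. Indeed, if $x,x'$ are light, then $j\le2$, so neither $y$ nor $y'$ is heavy. If $y,y'$ are light, then $j\le e_y+e_{y'}\le1+\min(e_x,e_{x'})$, so neither $x$ nor $x'$ is heavy. Three cases remain.

If no vertex is light, then $i=2d$, so $i-j\ge2\delta$.

If only $v$ is light, then $j\le c_1+c_2+e_v$ and $i=2d-n_v+1$. Hence $i-j\ge\delta+1$ if $v\in\{x,x'\}$, and $i-j\ge\delta+1-e_v$ if $v\in\{y,y'\}$.

If the light vertices form an edge $vw$, let $c'$ be the number of forms of $L$ on the opposite edge, and $c''=c_1+c_2-c'$. The heavy vertex $u\in\{y,y'\}$ satisfies $3\le j_u\le c'+1$. Thus $c'\ge2$, and so $c''\ge2$ by hypothesis. Since $i=d$ and $j\le c'+e_v+e_w$, we get $i-j\ge\delta+2-e_v-e_w$.

In all cases $i-j\ge\delta$, and $i-j\ge\delta+1$ if $e_y=e_{y'}=0$. This proves (iii) and the surjectivity in (ii). Taking $e=0$ in (ii) shows that the smooth variety $Y$ is connected. Since no term with $i>0$ has negative total degree, the complex $H^0(K_\bullet(e))$ is exact in positive degrees, and its cokernel $R_e/(I_L\cap R_e)$ embeds in $H^0(Y,\OO(e))$. For $e=\one$ and $c_1=c_2=c$, its nonzero terms have dimensions $N^2$, $4cN$, $2c^2$. This proves (i).
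\end{proof}

Points of $P$ are \emph{independent on the edge} $xy$ if their vectors $x\otimes y$ are linearly independent, and similarly for the other edges. A tuple is \emph{independent} if it is so on all four edges. For a fixed type and a fixed $k$, a \emph{pair} $(L,\p)$ will mean a system together with an independent $k$-tuple of its zeros. It is \emph{real} if $L$ is real and $\p\in X^k$.

\begin{lemma}\label{transfer}
Let $\U$ be a Zariski open set of systems, and suppose that some pair has $L\in\U$. Then every $\p$ in a dense open subset of $X^k$ belongs to a pair with $L\in\U$. Moreover, the real pairs with $L\in\U$ are dense among all real pairs.
\end{lemma}

\begin{proof}
The pairs form a vector bundle over the Zariski open set of independent tuples in $P^k$, hence a smooth irreducible variety. Those with $L\in\U$ form a nonempty Zariski open subset, whose projection to $P^k$ is Zariski open. Both claims follow by restricting to real points.
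\end{proof}

\section{Uniqueness of decompositions below the threshold}

We will place a generic tuple among the zeros of a generic system with as many equations as unknowns. The next lemma is a version of the uniform position principle of algebraic geometry.

We use the following result of Esterov \cite[Thm.~1.5]{Est}. Let $A_1,\dots,A_t$ be finite sets containing $0$ that together generate $\mathbb Z^t$. Suppose that for $0<r<t$, any $r$ of them generate a lattice of rank greater than $r$. Then the monodromy group of the general system of polynomials with supports $A_1,\dots,A_t$ is the full symmetric group on its roots in $(\C\setminus\{0\})^t$.

\begin{lemma}\label{uniform}
Let $m\le n$ and $d\ge4$. There is a nonempty Zariski open set $\U$ of regular systems of type $(\lceil d/2\rceil,\lfloor d/2\rfloor)$ with the following properties. The set $Y_L$ is finite, and its points have no zero coordinate. If an edge carries $c$ forms, then $Y_L$ has at least $N-c$ points, and any $N-c$ of them are independent on that edge. If $d$ is even, then $Y_L$ has at least $h$ points, and any $h$ of them impose independent conditions on $R_\one$.
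\end{lemma}

\begin{proof}
There are $2d=\dim P$ equations. Thus the regular systems with no zero on a coordinate hyperplane form a nonempty Zariski open set $\U_0$, over which the sets $Y_L$ form a finite covering.

In affine coordinates the supports contain $0$ and generate $\mathbb Z^{2d}$. One edge carries fewer than $d$ forms, and their supports have rank $d$. Two adjacent edges carry $d$ forms, and supports taken from both have rank greater than $d$. Supports taken from opposite edges have rank $2d$. Hence Esterov's theorem applies. For each $r\le|Y_L|$, it follows that the variety of systems in $\U_0$ with $r$ distinct ordered zeros is irreducible.

Fix an edge carrying $c$ forms, and take $r=N-c$. By Lemma \ref{koszul}(i), some $r$ zeros are independent on this edge. Dependence therefore defines a proper closed subset of the variety just described. Its image under the finite map to $\U_0$ is a proper closed subset, which we remove. We do this for each edge, and when $d$ is even we do the same for $R_\one$ with $r=h$.
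\end{proof}

\begin{theorem}\label{below}
Let $m,n>1$ and $k<k_*$. There is a dense open subset $V_k$ of $S_k$ in which every state has length $k$, has a unique decomposition, and generates a face of $S$ that is a simplex.
\end{theorem}

\begin{proof}
We may assume $m\le n$. We first find a dense open set $\Omega\subset X^k$ of independent tuples such that $\face_S(\omega_{p_1},\dots,\omega_{p_k})$ contains no other pure product state.

Suppose $d\ge4$. Then $k\le N-\lfloor d/2\rfloor-1\le N-\lceil d/2\rceil$, so each system in the set $\U$ of Lemma \ref{uniform} vanishes on an independent $k$-tuple. Let $\Omega$ be the set given by Lemma \ref{transfer}, and let $\p\in\Omega$ consist of zeros of $L\in\U$. If the face contained a further state $\omega_p$, then by Lemma \ref{range} the points $p,p_1,\dots,p_k$ would lie in $Y_L$ and be dependent on the edge $x'y$. This contradicts Lemma \ref{uniform}.

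Suppose $(m,n)=(2,3)$. The required property passes to subtuples, so it is enough to take $k=4$, cf.~\cite{HK}. In suitable bases a generic tuple has $y_1,y_2,y_3$ equal to the basis vectors, $y_4=(1,1,1)$, $x_4=(0,1)$, and $x_i=(1,z_i)$ for $i\le3$, where $z_1,z_2,z_3\in\C$ are not collinear. Let $x=(1,z)$ and $y=(\eta_1,\eta_2,\eta_3)$ satisfy the two conditions of Lemma \ref{range}. Then neither $(z-z_i)\eta_i$ nor $(\bar z-\bar z_i)\eta_i$ depends on $i$. If $z$ were different from all $z_i$, the $z_i$ would be collinear. So $z=z_i$ and $[y]=[y_i]$ for some $i$. Likewise $x=(0,1)$ forces $[y]=[y_4]$. Finally, if $m=n=2$ then $k\le2$, and the span of two generic product vectors contains no third one, up to scalars.

Shrinking $\Omega$, we may assume that it is invariant under permutations. Let $\Delta$ be the simplex of probability vectors in $\R^k$, and $\Delta^\circ$ its relative interior. Define
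\begin{equation}\label{psi}
\psi:X^k\times\Delta\to S_k,\qquad\psi(\p,\lambda)=\sum_i\lambda_i\omega_{p_i},
\end{equation}
and put $V_k=\psi(\Omega\times\Delta^\circ)$. For $\p\in\Omega$ the states $\omega_{p_i}$ are linearly independent, and they are the only extreme points of the face they generate. So the states in $V_k$ have the properties claimed.

We conclude as in \cite{AS}. Since $\psi$ is continuous and onto, $V_k$ is dense. Each state in $V_k$ has just one decomposition with at most $k$ terms, so $\psi^{-1}(V_k)=\Omega\times\Delta^\circ$. Hence $S_k\setminus V_k$ is the image of a compact set, and $V_k$ is open.
\end{proof}

\section{Nonuniqueness of decompositions above the threshold}

In this section systems have type $(c,c)$, and $k=N-c$ until the final theorem. We consider only triples $(m,n,c)$ with $2c<d$, and with $n\ge3$ or $c=0$. Thus all parts of Lemma \ref{koszul} apply, with $\delta=d-2c$.

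\begin{definition}
The triple $(m,n,c)$ is \emph{flexible} if there are a regular real system $L$ and points $p_1,\dots,p_k\in Z_L$ with the following property: every Hermitian form that is nonnegative on $Z_L$ and zero at $p_1,\dots,p_k$ vanishes on $Z_L$.
\end{definition}

In this situation $Z_L$ is a compact manifold of dimension $2\delta$, and each of its nonempty open subsets is Zariski dense in $Y_L$. The tuple $\p$ is independent. Indeed, if a bilinear form $\ell$ vanishes on $\p$, then $|\ell|^2$ vanishes on $Z_L$, so $\ell\in I_L$.

Every triple $(m,n,0)$ is flexible, since the average of a Hermitian form over a product of orthonormal bases equals its average over $X$. Our aim is to reach the largest $c$ with $2c<d$.

For a real system $L$, let $\Lambda_L$ be the space of real functionals on Hermitian forms that annihilate those in $I_L$. It contains $\omega_p$ for all $p\in Z_L$, and has dimension $h$ if $L$ is regular.

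\begin{lemma}\label{perturb}
Let $T\subset X$, let $\Lambda$ be the real span of $\{\omega_r\mid r\in T\}$, and let $\rho=\sum_{i=1}^k\lambda_i\omega_{p_i}\in\Lambda$, with all $\lambda_i>0$. Suppose that every Hermitian form with $W\ge0$ on $T$ and $\rho(W)\le0$ vanishes on $T$. Then there are finitely many points $r_j\in T$ with the following property. If $L'$ is a real system with $\dim\Lambda_{L'}\le\dim\Lambda$, and $Z_{L'}$ contains points $p_i',r_j'$ sufficiently close to $p_i,r_j$, then
$$\omega_r\in\face_S(\omega_{p_1'},\dots,\omega_{p_k'})\quad\text{for all }r\in Z_{L'}.$$
If in addition $L'$ is regular, then $(m,n,c)$ is flexible.
\end{lemma}

\begin{proof}
By the separation theorem, $\rho$ is interior, relative to $\Lambda$, to the convex cone generated by $\{\omega_r\mid r\in T\}$. Thus $\rho=\sum_j\mu_j\omega_{r_j}$, where all $\mu_j>0$ and the $\omega_{r_j}$ include a basis of $\Lambda$. The corresponding states $\omega_{r_j'}$ remain independent, so they form a basis of $\Lambda_{L'}$.

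Put $\rho'=\sum\lambda_i\omega_{p_i'}$. Then $\rho'-\sum\mu_j\omega_{r_j'}$ is a small element of $\Lambda_{L'}$, and has small coefficients in this basis. Hence, for $r\in Z_{L'}$ and small $t>0$, the functional $\rho'-t\omega_r$ is a positive combination of the $\omega_{r_j'}$. Both assertions follow.
\end{proof}

\begin{corollary}\label{criterion}
Let $(L,\p)$ be a real pair, let $\rho=\sum\lambda_i\omega_{p_i}$ with all $\lambda_i>0$, and let $T\subset Z_L$ be a nonempty set of regular zeros. Suppose that every Hermitian form with $W\ge0$ on $T$ and $\rho(W)\le0$ is in $I_L$. Then $(m,n,c)$ is flexible, and every tuple near $\p$ generates a face of $S$ with infinitely many extreme points.
\end{corollary}

\begin{proof}
If $W$ vanishes on $T$, then the hypothesis applies to $W$ or to $-W$. Thus $\Lambda=\Lambda_L$ in Lemma \ref{perturb}. Let $(L',\p')$ be a real pair near $(L,\p)$. Since $\p$ is independent, every $\p'$ near $\p$ occurs in such a pair. Lower semicontinuity of rank gives $\dim\Lambda_{L'}\le\dim\Lambda_L$. By the implicit function theorem the zeros $r_j$ persist, and $Z_{L'}$ is infinite. Hence Lemma \ref{perturb} gives the second assertion.

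By Lemma \ref{koszul}, the zero set of any regular system is irreducible and spans $k$ dimensions on each edge. It therefore contains an independent $k$-tuple. By Lemma \ref{transfer} we can choose $L'$ regular, which gives the first assertion.
\end{proof}

\begin{lemma}\label{onestep}
If $(m,n,c)$ is flexible and $n\ge3$, then $(m,n+1,c)$ is flexible.
\end{lemma}

\begin{proof}
Take $L,\p$ as in the definition, and put $Z=Z_L$. Write vectors of $\C^{n+1}$ as $(y,s)$, and keep the same equations. The points $(x,(y,s))$ with $(x,y)\in Z$ and $s\in\C$ form a set $T$ of regular zeros.

Let $\mu$ be a probability measure with support $Z$, and use unit representatives. No nonzero linear form in $x$ vanishes on $Z$, so $\int xx^*\,d\mu=\sum_{j=1}^mz_jz_j^*$ for a basis $z_1,\dots,z_m$. The points $(x_i,(y_i,0))$ and $(z_j,(0,1))$ form an independent tuple of $k+m$ zeros. Write a Hermitian form as
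$$W=W_0(x,y)+2\re\bigl(\bar s\,W_1(x,y)\bigr)+|s|^2W_2(x).$$
A suitable positive combination $\rho$ of the $k+m$ states then satisfies $\rho(W)=\sum_iW_0(x_i,y_i)+\int W_2\,d\mu$.

If $W\ge0$ on $T$, then $W_0,W_2\ge0$ on $Z$. If also $\rho(W)\le0$, then $W_0$ and $W_2$ vanish on $Z$, and hence so does $W_1$. By Lemma \ref{koszul}(i) all three are in $I_L$, and Corollary \ref{criterion} applies.
\end{proof}

The main step increases $n$ by two and $c$ by one. The two new coordinates will be rational functions on $Y_L$, with poles along the divisor $q=0$, where
$$M=\begin{pmatrix}x_1&x_2\\x_1'&x_2'\end{pmatrix},\qquad q=\det M.$$
Here the subscripts denote coordinates. Note that $q$ is purely imaginary on $X$. In the next three lemmas $(m,n,c)$ is flexible, $L$ and $\p$ are as in the definition, $Y=Y_L$, and $Z=Z_L$.

\begin{lemma}\label{divisor}
After a linear change of coordinates in $\C^m$, the following hold. The divisor $C=\{q=0\}$ on $Y$ is reduced and irreducible, and contains none of the $p_i$. The set $C\cap X$ is Zariski dense in $C$. The locus $M=0$ is empty or has codimension $4$ in $Y$.
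\end{lemma}

\begin{proof}
The hypersurface $q=0$ in $\PP^{m-1}\times\PP^{m-1}$ is smooth outside the locus $M=0$, which is empty or has codimension $4$. Move it by a generic element of $GL_m\times GL_m$. By Kleiman's transversality theorem \cite[III.10.8]{Hart}, its preimage $C\subset Y$ has the same two properties. It also misses the $p_i$. As a hypersurface in a smooth variety that is nonsingular in codimension one, $C$ is normal. It is connected, since $H^1(Y,\OO(-1,0,-1,0))=0$. So it is reduced and irreducible.

No nonzero linear form in $x$ vanishes on a given connected component of $Z$. That component therefore contains two points with independent vectors $x$, which some $g\in GL_m$ carries to $(1,\pm\sqrt{-1},0,\dots,0)$. Thus for an open set of $g$, the function $\im q$ takes both signs on the component. The corresponding elements $(g,\bar g)$ are Zariski dense in $GL_m\times GL_m$, so we can choose one that is generic in the above sense. Then $C\cap X$ disconnects the component, so its real dimension is at least $2\delta-1=\dim_\C C$. Hence it is Zariski dense in $C$.
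\end{proof}

Write vectors of $\C^{n+2}$ as $(y,s)$ with $s\in\C^2$. Choose two bilinear forms $\beta,\tilde\beta$, and let $\widehat L$ be the real system obtained by adding to $L$ the two equations
\begin{equation}\label{new}
Ms=b,\qquad\text{where}\quad b=\begin{pmatrix}\beta(x,y)\\\tilde\beta(x',y)\end{pmatrix},
\end{equation}
and their conjugates. The latter have the form $Ms'=b'$. Let
$$T=\{(x,(y,M^{-1}b))\mid(x,y)\in Z\setminus C\}.$$
These are regular zeros of $\widehat L$, since $L$ is regular and $M$ is invertible off $C$.

\begin{lemma}\label{ideal}
For generic $\beta,\tilde\beta$, the vector $w=\adj(M)b$ does not vanish identically on $C$, and every Hermitian form vanishing on $T$ is in $I_{\widehat L}$.
\end{lemma}

\begin{proof}
By Zariski density of the real parameters, we may check generic conditions with $b$ and $b'$ chosen independently. At any given point of $Y$, their values then range over $\C^2\times\C^2$. This gives the first assertion.

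Let $E\to Y$ be the bundle with fibre $\PP(\C y\oplus\C^2)\times\PP(\C y'\oplus\C^2)$. It maps to the space $P$ associated with $(m,n+2)$, and we pull back the bundles $\OO(e)$ to $E$. The four new equations define a subscheme $\Gamma\subset E$, whose fibres over $Y$ are $\PP\ker(-b,M)\times\PP\ker(-b',M)$. Over $Y\setminus C$, it is a reduced graph.

Where $M$ has rank one, each factor of the fibre is a point, except that it becomes a line when $b$, respectively $b'$, is in the range of $M$. Each of these events is one linear condition on the parameters. Where $M=0$, each factor is a line, and becomes a plane under two linear conditions. Thus for generic parameters, the parts of $\Gamma$ over these two loci have dimensions at most $\dim Y-1$ and $\dim Y-2$. But every component of $\Gamma$ has dimension at least $\dim E-4=\dim Y$. So $\Gamma$ is an irreducible local complete intersection. Being generically reduced, it is reduced.

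Let $K_\bullet$ be the Koszul complex on $E$ of the four new forms, twisted by $\OO(\one)$. A summand using both forms that involve $(y,s)$, or both that involve $(y',s')$, has degree $-1$ on a factor $\PP^2$ of the fibres. Such a summand has no cohomology. This disposes of $K_3$, $K_4$, and two summands of $K_2$. The other summands of $K_2$ are pulled back from $\OO_Y$ or $\OO_Y(\pm(1,0,-1,0))$, so $H^1(E,K_2)=0$ by Lemma \ref{koszul}(iii). It follows that every section of $\OO_E(\one)$ vanishing on $\Gamma$ comes from $H^0(E,K_1)$.

The summand $\OO_E(1,1,0,0)$ of $K_1$ has direct image
$$\OO_Y(1,1,0,0)\oplus\OO_Y(1,0,0,0)^{2},$$
and the other three summands are similar. By Lemma \ref{koszul}(ii), all sections of $K_1$ are therefore given by polynomials.

Now let $W$ vanish on $T$. Then it vanishes on $\Gamma$, by Zariski density. After subtracting polynomial multiples of the four new forms, we obtain a polynomial that vanishes on $E$. Its coefficients as a polynomial in $s,s'$ vanish on $Y$ and have multidegrees in $\E$. By Lemma \ref{koszul}(i) they are in $I_L$.
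\end{proof}

\begin{lemma}\label{twostep}
If $(m,n,c)$ is flexible, then so is $(m,n+2,c+1)$.
\end{lemma}

\begin{proof}
We apply Corollary \ref{criterion} to $\widehat L$ and $T$, for which we need $k+2m-1$ zeros. The first $k$ are the lifts $\hat p_i\in T$ of the $p_i$. To find the others, let $\mu$ be a probability measure with support $C\cap X$. Using unit representatives $x,y$, put
$$\sigma=\int(x\otimes w)(x\otimes w)^*\,d\mu\in\B(\C^m\otimes\C^2).$$

We claim that $\sigma$ has rank $2m-1$. On $C$ we have $Mw=0$, so the form $x_1s_1+x_2s_2$ annihilates the range of $\sigma$. Suppose that $\xi(x)s_1+\zeta(x)s_2$ also does so. On a Zariski dense subset of $C$, the vector $w$ is a nonzero multiple of $(x_2',-x_1')$. Hence $\xi(x)x_2'-\zeta(x)x_1'$ vanishes on $C$, and so equals a constant multiple of $q$ on $Y$. By Lemma \ref{koszul}(i) this is an identity of polynomials. Thus $(\xi,\zeta)$ is a multiple of $(x_1,x_2)$, proving the claim.

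At points of $C\cap X$, the vector $w$ is a complex multiple of a real vector. Hence $\sigma$ has the block form $\left(\begin{smallmatrix}A&B\\B&D\end{smallmatrix}\right)$, with Hermitian blocks of size $m$. The case $\zeta=0$ above shows that $A$ is invertible. We next show that
\begin{equation}\label{hankel}
\sigma=\sum_{j=1}^{2m-1}\bigl(z_j\otimes(1,\theta_j)\bigr)\bigl(z_j\otimes(1,\theta_j)\bigr)^*,\qquad z_j\in\C^m,\ \theta_j\in\R.
\end{equation}
(Separability of matrices of this block form is known, cf.~\cite{KCKL}.) After a congruence we may assume $A=1$. Then $D-B^2=F^*F$, where $F$ has size $(m-1)\times m$. Put $H=\left(\begin{smallmatrix}B&F^*\\F&0\end{smallmatrix}\right)$. The compressions of $1,H,H^2$ to $\C^m$ are $1,B,D$. So \eqref{hankel} holds with the $\theta_j$ the eigenvalues of $H$, and the $z_j$ the projections of orthonormal eigenvectors.

The vectors in \eqref{hankel} form a basis of the range of $\sigma$. Since the $\theta_j$ are real, the points $(z_j,(0,(1,\theta_j)))$ satisfy both equations \eqref{new}, and they are independent. They satisfy $L$ because $y=0$. Together with the $\hat p_i$ they form an independent tuple, as one sees by projecting onto $\C^m\otimes\C^n$.

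For a Hermitian form $W$ on $\C^m\otimes\C^{n+2}$, put $G(x,y)=W(x,(qy,w))$. This is a polynomial of multidegree $(3,1,3,1)$, and on $Z\setminus C$ it equals $|q|^2W(x,(y,M^{-1}b))$. By \eqref{hankel}, a positive combination $\rho$ of our $k+2m-1$ states satisfies
$$\rho(W)=\sum_i\omega_{\hat p_i}(W)+\int G\,d\mu.$$

Suppose that $W\ge0$ on $T$ and $\rho(W)\le0$. By continuity $G\ge0$ on $Z$. Hence $W$ vanishes at each $\hat p_i$, and $G$ vanishes on $C\cap X$. These zeros of $G$ are minima on $Z$, so its differential along $Y$ vanishes there too. By Lemma \ref{divisor}, $G$ vanishes to second order along $C$. Thus $G/q^2$ is a section of $\OO_Y(\one)$ without poles.

By Lemma \ref{koszul}(ii), after taking a real part, there is a Hermitian form $W_0$ with $G=|q|^2W_0$ on $Z$. It is nonnegative on $Z$ and zero at the $p_i$, so it vanishes on $Z$. Therefore $W$ vanishes on $T$, and $W\in I_{\widehat L}$ by Lemma \ref{ideal}.
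\end{proof}

One starting point for the induction is not supplied by these lemmas.

\begin{lemma}\label{base}
The triple $(3,4,2)$ is flexible.
\end{lemma}

\begin{proof}
Here $k=10$ and $h=56$. Write $x=(x_0,x_1,x_2)$ and $y=(s_0,s_1,t_0,t_1)$. For real $\epsilon$, let $L_\epsilon$ be the real system
\begin{align*}
x_0s_1&=x_1s_0,&\bar x_1s_1-\bar x_0s_0&=\epsilon\bar x_2(s_0+t_0),\\
x_0t_1&=x_2t_0,&\bar x_2t_1-\bar x_0t_0&=\epsilon\bar x_1(t_0-s_0).
\end{align*}
For $x=(1,u,v)$ these equations say that $y=(s,us,t,vt)$ and
\begin{equation}\label{chart}
(|u|^2-1)s=\epsilon\bar v(s+t),\qquad(|v|^2-1)t=\epsilon\bar u(t-s).
\end{equation}
Let $T$ be the union of the following five sets, the first three being written in these coordinates:
\begin{align*}
A_1&:\ |u|=1,\ v\in\R\setminus\{\pm1\},\ t=0;\\
A_2&:\ |v|=1,\ u\in\R\setminus\{\pm1\},\ s=0;\\
\Sigma&:\ |u|=|v|=s=1,\ t\notin\{0,\pm1\},\ \bar v(1+t)\in\R,\ \bar u(1-1/t)\in\R;\\
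B_1&:\ x=(0,0,1),\ t_0=t_1=0,\ |s_0|\ne|s_1|;\\
B_2&:\ x=(0,1,0),\ s_0=s_1=0,\ |t_0|\ne|t_1|.
\end{align*}

We first approximate points of $T$ by zeros of regular systems. The points of $B_1$ are regular zeros of $L_0$: the second row of equations determines $t_0,t_1$, and the first row determines $x_0,x_1$ because $|s_0|\ne|s_1|$. The same holds for $B_2$. If $s\ne0$ and $\epsilon\ne0$, the first equation in \eqref{chart} is equivalent to
$$|u|^2-1=\epsilon\re\bigl(\bar v(1+t/s)\bigr),\qquad\im\bigl(\bar v(1+t/s)\bigr)=0.$$
The second can be rewritten in the same way if $t\ne0$. Rewrite the first equation near $A_1$, the second near $A_2$, and both near $\Sigma$. At $\epsilon=0$ the resulting equations hold on these sets, and define a submersion there. To see this, differentiate in $|u|,\im v,t$ on $A_1$, symmetrically on $A_2$, and in $u,v$ on $\Sigma$.

Thus each finite subset of $T$ is approximated by regular zeros of $L_\epsilon$ for small $\epsilon\ne0$, and hence by zeros of a regular real system $L'$. Since $\dim\Lambda_{L'}=56$, the restrictions of Hermitian forms to $T$ make up a space of dimension at most $56$.

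We next show that the dimension is exactly $56$. On $B_1$ a Hermitian form restricts to a Hermitian form $Q(s_0,s_1)$ in two variables. On $A_1$, with $s=1$, it restricts to
\begin{equation}\label{A1}
a(u)+b(u)v+Q(1,u)v^2,
\end{equation}
where $a,b$ are real trigonometric polynomials of degree at most $2$. All choices of $a,b,Q$ arise from forms involving only $x,s_0,s_1$. This gives $14$ dimensions, and $A_2\cup B_2$ gives $14$ more.

The forms made of the terms $x_i\bar x_jt_a\bar s_b$ and their conjugates vanish on these four sets. On $\Sigma$ they give all functions $\re(tf)$, where
\begin{equation}\label{f}
f=\sum f_{ij}u^iv^j,\qquad-2\le i\le1,\quad-1\le j\le2,\quad|i+j|\le2.
\end{equation}
There are $14$ complex coefficients. For fixed nonreal $u,v$, the conditions defining $\Sigma$ put $t$ on a line through $-1$ that misses $0$, and on a circle through $0$ and $1$. For an open set of $(u,v)$ in the torus these meet in two admissible values of $t$, which are independent over $\R$. Hence $\re(tf)=0$ on $\Sigma$ implies $f=0$. The total is $14+14+28=56$. By the upper bound, a form vanishing on $T\setminus\Sigma$ must equal some $\re(tf)$ on $\Sigma$.

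Now choose the three points of $A_1$ with $v=0$, $u^3=1$, the two points of $B_1$ with $s_0s_1=0$, and the five corresponding points of $A_2\cup B_2$. Let $W\ge0$ on $T$ vanish at these ten points. By Lemma \ref{perturb}, it remains to show that $W=0$ on $T$.

In \eqref{A1}, the function $a$ is nonnegative, and its mean is its average over the cube roots of unity. So $a=0$. The form $Q$ is nonnegative with zero diagonal, so $Q=0$, and then $b=0$. The same applies to $A_2\cup B_2$. Thus $W=\re(tf)\ge0$ on $\Sigma$, with $f$ as in \eqref{f}.

For each $t\notin\{0,\pm1\}$, the set $\Sigma$ contains four points $(\pm u,\pm v,t)$, where
$$v^2=\frac{1+t}{1+\bar t},\qquad\bar u^2=\frac{t(\bar t-1)}{\bar t(t-1)}.$$
The average of $W$ over them is $\re(tf_0)\ge0$, with $f_0=\alpha_0+\alpha_1v^2+\alpha_2\bar u^2+\alpha_3\bar u^2v^2$. Put $t=rz$ with $r>0$, $|z|=1$. Dividing by $r$, and letting $r\to0$ and $r\to\infty$, gives
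$$\re\bigl((\alpha_0+\alpha_1)z+(\alpha_2+\alpha_3)z^3\bigr)\ge0,\quad
\re\bigl((\alpha_0+\alpha_2)z+(\alpha_1+\alpha_3)z^3\bigr)\ge0.$$
Both functions have mean zero, so they vanish. Hence $f_0=\alpha_0(1-v^2)(1-\bar u^2)$. As $r\to0$, we now have $tf_0/r^2\to-4\alpha_0z^2(\im z)^2$. The real part of this limit is nonnegative for all $z$ only if $\alpha_0=0$. So each average is zero, and $W=0$ on $\Sigma$.
\end{proof}

\begin{theorem}\label{above}
Let $m,n>1$ and $k>k_*$. There is a nonempty open subset of $S_k$ in which every state generates a face of $S$ with infinitely many extreme points, and so has infinitely many decompositions.
\end{theorem}

\begin{proof}
We may assume $m\le n$. Put $c=\lfloor(d-1)/2\rfloor$, so that $N-c$ is the least integer exceeding $k_*$. We check that $(m,n,c)$ is flexible.

For $m=n=2$ we have $c=0$. Lemma \ref{twostep} leads from $(3,1,0)$ to $(3,3,1)$, and from $(2,1,0)$ to every $(2,2j+1,j)$. When both dimensions are at least $3$, flexibility is symmetric in the two factors, so Lemma \ref{twostep} can be used in either one. Starting from $(3,4,2)$, this covers all $m,n\ge3$ with $m+n$ odd. In the remaining cases $m+n$ is even and $n\ge4$. Then $(m,n-1,c)$ has just been covered, and Lemma \ref{onestep} applies.

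By Corollary \ref{criterion} with $T=Z_L$, there is a nonempty open set of $(N-c)$-tuples generating faces with infinitely many extreme points. This property survives the addition of further points. So there is a nonempty open semialgebraic set $O\subset X^k\times\Delta^\circ$ such that every state in $\psi(O)$ generates such a face, where $\psi$ is the map \eqref{psi}.

It remains to see that $\psi(O)$ has interior in $S_k$. We use the dimension theory of semialgebraic sets \cite[\S2.8]{BCR}. The map $\psi$ is real analytic on the connected manifold $X^k\times\Delta^\circ$, whose image is dense in $S_k$. It attains its maximal rank on $O$, so $\dim\psi(O)=\dim S_k$. Put $A=S_k\setminus\psi(O)$. If $A$ were dense in $S_k$, then $\psi(O)=\overline A\setminus A$ would have dimension less than $\dim A$, a contradiction.
\end{proof}

\section{Decompositions at the threshold}

We now suppose that $m+n$ is even. Put $c=d/2$, so that $k_*=N-c$. The number $h$ of Lemma \ref{koszul} can then be written
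$$h=2k_*^2-N^2=(m-2)(n-2)N+2c^2.$$

\begin{theorem}\label{at}
Let $m,n>1$, with $m+n$ even, and let $k=k_*$.
\begin{enumerate}
\item[(i)] If $mn>4$, there is a dense open subset $V_k$ of $S_k$ in which every state generates a face that is a polytope, and has only one decomposition with at most $k$ terms. Any other decomposition has more than $h-k$ terms.
\item[(ii)] If in addition $\min(m,n)=2$ or $m=n=3$, then the states in $V_k$ have unique decompositions and generate simplexes.
\item[(iii)] If $m=n=2$, the conclusion of Theorem \ref{above} holds for $k=k_*=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $m\le n$ and $mn>4$. By Lemmas \ref{transfer} and \ref{uniform}, there is a dense open permutation invariant set $\Omega\subset X^k$ of independent tuples, each consisting of zeros of some $L\in\U$. Put $V_k=\psi(\Omega\times\Delta^\circ)$. By Lemma \ref{range}, the face generated by a state in $V_k$ has its extreme points in the finite set $\{\omega_p\mid p\in Z_L\}$.

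A second decomposition, subtracted from the given one, yields a nontrivial relation
\begin{equation}\label{relation}
\sum_{p\in Z_L}\nu_p\omega_p=0
\end{equation}
with at most $k$ positive coefficients. By Lemma \ref{uniform}, more than $h$ coefficients are nonzero. So the second decomposition has more than $h-k$ terms.

If $m=2$, the multihomogeneous B\'ezout theorem gives $|Y_L|=2c^2$, cf.~\cite{Na}. This equals $h$, so \eqref{relation} is impossible.

If $m=n=3$, then $k=7$, $h=17$, and B\'ezout's theorem gives $|Y_L|=\sum_j\binom2j^4=18$. So, up to a scalar, there is exactly one relation among the evaluations of $R_\one$ at the points of $Y_L$. If \eqref{relation} holds, all $18$ points are real. The forms of $L$ on each edge span all bilinear forms vanishing on our real tuple, so we may take $L$ real. In affine coordinates its equations give a smooth map $F:\C^4\to\C^4$. The Jacobian determinant $J$ of the eight forms agrees at real points with the real Jacobian determinant of $F$.

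The product of the eight forms has multidegree $(4,4,4,4)$, and the canonical bundle of $P$ is $\OO(-3,-3,-3,-3)$. Hence the global residue theorem \cite[Ch.~5, \S1]{GH} gives
$$\sum_{p\in Y_L}W(p)/J(p)=0\qquad\text{for all }W\in R_\one,$$
where $W$ is evaluated in the affine coordinates. So the signs of the $\nu_p$ are those of $J(p)$, up to a common sign.

The sum of the signs of $J$ is an Euler number, which we compute as in \cite{KKL}. The map $F$ represents a section of a complex bundle on $\PP^2\times\PP^2$ isomorphic to $\OO(1,1)^2\oplus\OO(-1,1)^2$. If $a,b$ are the hyperplane classes, its Euler class is $(a+b)^2(b-a)^2=-2a^2b^2$. Thus one sign occurs $8$ times and the other $10$ times. This contradicts the bound of $7$ positive coefficients in \eqref{relation}.

This proves the uniqueness in (ii). Every extreme point of the face generated by a state occurs in one of its decompositions, so these faces are simplexes. In all other cases $(m-2)(n-2)\ge2$, so $h-k\ge k$. Thus each state in $V_k$ has only one decomposition with at most $k$ terms. As in Theorem \ref{below}, it follows that $V_k$ is dense and open.

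For (iii), invertible maps on the two factors carry a generic triple to the vectors $(1,z)\otimes(1,z)$ with $z^3=1$. The average of these three states equals the average over all $|z|=1$, since only frequencies of modulus at most $2$ occur. Such maps preserve the cone generated by $S$, so a generic triple generates a face with infinitely many extreme points. The last paragraph of the proof of Theorem \ref{above} now applies.
\end{proof}

\begin{corollary}\label{summary}
Let $m,n>1$ and $mn>4$. The states that generate polytopes are dense in $S_k$ iff $k\le k_*$. Let $\kappa(m,n)$ be the largest $k$ for which the states with a unique decomposition contain a dense open subset of $S_k$. Then
$$\kappa(m,n)=mn-\frac{m+n-1}{2}\quad\text{if $m+n$ is odd},$$
while $\kappa(2,n)=\lfloor3n/2\rfloor$ and $\kappa(3,3)=7$. In all other cases $\kappa(m,n)$ is $mn-(m+n)/2$ or $mn-(m+n)/2+1$.
\end{corollary}

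\begin{proof}
Combine Theorems \ref{below}, \ref{above}, and \ref{at}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E. Alfsen and F. Shultz, Unique decompositions, faces, and automorphisms of separable states, J. Math. Phys. 51 (2010), 052201; arXiv:0906.1761.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CD} L. Chen and D. \v Z. Djokovi\'c, Properties and construction of extreme bipartite states having positive partial transpose, Comm. Math. Phys. 323 (2013), 241--284.

\bibitem{CC} L. Chiantini and C. Ciliberto, Weakly defective varieties, Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem{Cohen} S. M. Cohen, Conditions for uniqueness of product representations for separable quantum channels and separable quantum states, arXiv:1210.0644.

\bibitem{Est} A. Esterov, Galois theory for general systems of polynomial equations, Compos. Math. 155 (2019), 229--245; arXiv:1801.08260.

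\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{HK} K.-C. Ha and S.-H. Kye, Separable states with unique decompositions, Comm. Math. Phys. 328 (2014), 131--153; arXiv:1210.1088.

\bibitem{HK2} K.-C. Ha and S.-H. Kye, Geometry for separable states and construction of entangled states with positive partial transposes, Phys. Rev. A 88 (2013), 024302.

\bibitem{Hart} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{PH} P. Horodecki, Separability criterion and inseparable mixed states with positive partial transposition, Phys. Lett. A 232 (1997), 333--339.

\bibitem{HLVC} P. Horodecki, M. Lewenstein, G. Vidal, and I. Cirac, Operational criterion and constructive checks for the separability of low-rank density matrices, Phys. Rev. A 62 (2000), 032310.

\bibitem{KKL} Y.-H. Kiem, S.-H. Kye, and J. Lee, Existence of product vectors and their partial conjugates in a pair of spaces, J. Math. Phys. 52 (2011), 122201; arXiv:1107.1023.

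\bibitem{Kirk} K. A. Kirkpatrick, Uniqueness of a convex sum of products of projectors, arXiv:quant-ph/0104093.

\bibitem{KCKL} B. Kraus, J. I. Cirac, S. Karnas, and M. Lewenstein, Separability in $2\times N$ composite quantum systems, Phys. Rev. A 61 (2000), 062302.

\bibitem{Na} J. Na, The number of product vectors and their partial conjugates in a pair of spaces, arXiv:1309.4177.

\end{thebibliography}

\end{document}
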